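\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sK}{{\mathscr K}}
\newcommand{\MS}{{\rm SS}}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\ee}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The twist conditions for which the Poincar\'e\,--\,Birkhoff theorem holds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small
{\sc Abstract.}
We give necessary and sufficient conditions for a boundary twist to force fixed points of exact symplectic maps on the product of an $N$-torus and a compact domain of $\R^N$. The maps need not be Hamiltonian, monotone or close to the identity, and the domain need not be convex or invariant. A condition of Moser\,--\,Zehnder type with nonzero degree forces a fixed point if and only if its vector field has no internal tangency to the boundary, and then it forces $N+1$. In particular, the original condition of Moser and Zehnder works exactly on star-shaped domains. A field of pointed convex cones of forbidden directions works exactly when it contains one of the two fields of normal rays.
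\end{quote}

\section{Introduction}

Poincar\'e's last geometric theorem~\cite{Poi}, proved by Birkhoff~\cite{Bir1}, provides two fixed points for an area-preserving homeomorphism of the annulus which turns the boundary circles in opposite directions. Any version with more degrees of freedom must say to which maps it applies, and what takes the place of the words `opposite directions'. Early answers were proposed by Birkhoff~\cite{Bir2}, Arnold~\cite{Arn}, and Conley and Zehnder~\cite{ConZeh}.

\medbreak

To describe the later ones, let $\cS\subseteq\R^N$ be a compact connected smooth hypersurface, $D$ the compact region bounded by it, and $\nu$ the outward unit normal. (Smooth always means $C^\infty$.) By an {\em exact symplectic map} we mean a smooth injective map
\begin{equation}\label{P}
\cP:\R^N\times D\to\R^N\times\R^N,\qquad \cP(x,y)=\big(x+\vartheta(x,y),\,\rho(x,y)\big),
\end{equation}
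such that $\rho\cdot d(x+\vartheta)-y\cdot dx=dw$, where $\vartheta$, $\rho$ and $w$ are $2\pi$-periodic in each $x_i$. Fixed points are counted modulo these periods, i.e., in $\T^N\times D$, with $\T^N=(\R/2\pi\Z)^N$. A fixed point is {\em nondegenerate} if $1$ is not an eigenvalue of the differential of $\cP$ there.

\medbreak

Moser and Zehnder~\cite[Theorem 2.21]{MosZeh} found $N+1$ fixed points when $D$ is convex, $\cP$ is close to the identity or has a monotone twist, and, for some interior point $c$ of $D$,
\begin{equation}\label{MZ}
\langle\vartheta(x,y),y-c\rangle>0\qquad\text{on }\R^N\times\cS .
\end{equation}
For Poincar\'e maps of Hamiltonian systems, Fonda and Ure\~na~\cite{FonUre1} dispensed with both closeness and monotonicity. They also admitted other twists. One may replace $y-c$ by $B\nu(y)$, with $B$ symmetric and invertible, or ask only that $\vartheta$ avoid all the outward normal rays, or all the inward ones. Fonda and Gidoni~\cite{FonGid} unified these hypotheses by means of cones of forbidden directions. In~\cite{FonUre2}, which is our starting point, Fonda and Ure\~na carried the avoiding rays theorem over to nonconvex embedded spheres, and asked whether the Brouwer degree of $\vartheta(x,\cdot)$ is all that matters.

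\medbreak

These results give sufficient conditions, each for a restricted class of maps. They leave open the question of {\em which twist conditions actually make the theorem true}. Let us say that a boundary condition {\em forces fixed points} if every exact symplectic map satisfying it has at least one. We begin with the general form of~(\ref{MZ}),
\begin{equation}\label{twist}
\langle\vartheta(x,y),X(y)\rangle>0\qquad\text{on }\R^N\times\cS ,
\end{equation}
where $X:\cS\to\R^N$ is smooth. We call $X$ {\em admissible} if~(\ref{twist}) is satisfied by some integrable map $(x,y)\mapsto(x+\nabla h(y),y)$. This rules out vacuous conditions, and it holds for an open and dense set of fields (Lemma~\ref{dense}). We write $\deg X$ for the Brouwer degree, with respect to $0$, of any continuous extension of $X$ to $D$.

\medbreak

Split $X=X^\top+a_X\nu$, with $X^\top$ tangent to $\cS$. We say that $X$ has an {\em internal tangency} if some orbit of $X^\top$ passes through a point where $a_X>0$ and, at a later time, through a point where $a_X<0$. When all contacts are quadratic, this means that an orbit of (an extension of) $X$ touches $\cS$ from the inside. Its absence then says that $D$ is an isolating block in the sense of Conley and Easton~\cite{ConEas}. Here is our main result.

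\begin{theorem}\label{main}
Let $X$ be admissible, with $\deg X\neq0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has no internal tangency;
\item[(b)] every exact symplectic map satisfying~(\ref{twist}) has at least $N+1$ fixed points, and at least $2^N|\deg X|$ if they are all nondegenerate;
\item[(c)] condition~(\ref{twist}) forces fixed points.
\end{enumerate}
If (a) fails, there are arbitrarily small autonomous Hamiltonians whose time-one maps satisfy~(\ref{twist}) and have no fixed points in $\R^N\times D$.
\end{theorem}

This gives the Moser\,--\,Zehnder theorem its exact range of validity. No additional hypothesis on the map is needed, and convexity can be weakened up to a definite point.

\begin{corollary}\label{star}
Condition~(\ref{MZ}) forces fixed points if and only if $D$ is star-shaped with respect to $c$. In that case there are at least $N+1$ of them, and $2^N$ if they are nondegenerate.
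\end{corollary}

The criterion is easy to test. If $D$ is convex and $X=B\nu$ is as in~\cite{FonUre1}, the derivative of $a_X$ along $X^\top$ is $2\langle d\nu(X^\top),X^\top\rangle\ge0$, so {\em (a)} holds. If $\cS$ is the unit circle and $X(y)=(y_1+\mu y_2,\,y_2)$, we shall see that~(\ref{twist}) forces fixed points exactly when $|\mu|\le2$. The degree is $1$ for every $\mu$, so the answer to the question of~\cite{FonUre2} is negative.

\medbreak

Condition~(\ref{twist}) forbids a half-space at each point of $\cS$. For narrower cones the answer is more rigid: the two avoiding rays conditions of Fonda and Ure\~na are the only minimal ones.

\begin{theorem}\label{cones}
For $y\in\cS$ let $\cC(y)\subseteq\R^N$ be a closed convex cone containing no line, and assume that $y\mapsto\cC(y)$ has closed graph. The condition
\begin{equation}\label{avoid}
\vartheta(x,y)\notin\cC(y)\qquad\text{on }\R^N\times\cS
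\end{equation}
forces fixed points if and only if either $\nu(y)\in\cC(y)$ for all $y\in\cS$, or $-\nu(y)\in\cC(y)$ for all $y\in\cS$. In that case there are at least $N+1$ of them, and $2^N$ if they are nondegenerate.
\end{theorem}

Convex cones of variable shape can be classified too, provided that the twist is tested only at the points where the existence proof uses it. Given any nonempty family $\fX$ of smooth maps $X:\cS\to\R^N$, set
$$
\cC_\fX(y):=\{\xi\in\R^N:\langle\xi,X(y)\rangle\le0\ \text{ for all }X\in\fX\},
$$
and consider the condition
\begin{equation}\label{weak}
\vartheta(x,y)\notin\cC_\fX(y)\qquad\text{whenever }y\in\cS\text{ and }\rho(x,y)=y .
\end{equation}
Let $\cS_+$ (resp., $\cS_-$) be the open set of points of $\cS$ at which $a_X>0$ (resp., $a_X<0$) for some $X\in\fX$. We say that $\fX$ has an {\em internal tangency} if a point of $\cS_-$ can be reached from $\cS_+$ by following finitely many (possibly zero) forward orbit arcs of fields $X^\top$ with $X\in\fX$. For a single field this is the previous definition.

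\begin{theorem}\label{general}
Assume that there is a smooth function $h$ with $\nabla h(y)\notin\cC_\fX(y)$ on $\cS$ and $d:=\deg\nabla h\neq0$. Then~(\ref{weak}) forces fixed points if and only if $\fX$ has no internal tangency. In that case there are at least $N+1$ of them, and $2^N|d|$ if they are nondegenerate.
\end{theorem}

Since no Hamiltonian is given, the variational method of~\cite{FonGid,FonUre1,FonUre2} is not available. In Section~\ref{sec2} we encode a condition without internal tangencies in a sheaf on $\R^N$, which plays the role of a Conley index pair. In Section~\ref{sec3} the results above are reduced to two theorems. The first, proved in Section~\ref{sec4}, produces fixed points. We turn the graph of $\cP$ into a closed exact Lagrangian by doubling $D$, apply Guillermou's quantization theorem~\cite{Gui1,Gui2}, and take the tensor product with our sheaf. The Morse and cup-length counts which follow are in the spirit of Ike~\cite{Ike} and Asano and Ike~\cite{AsaIke}. The second theorem, proved in Section~\ref{sec5}, says that one internal tangency is enough to eliminate all the critical points of a function. We trade them for jumps across discs transverse to a flow, and slide the discs out of the domain through the tangency. Such systems of discs go back to Wilson~\cite{Wil}; see also Ishii~\cite{Ish} for a single transverse disc in dimension three, and Katz~\cite{Kat} for the role of tangencies in gradient flows. The facts about sheaves which we use are recalled in the Appendix.

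\medbreak

We assume $N\ge2$ throughout, the case $N=1$ being classical. Unlike~\cite{FonUre1,FonUre2}, we do not pursue low regularity. The hypothesis on the degree serves only to ensure that the sheaf of Section~\ref{sec2} has nonzero cohomology. We do not decide what happens when there is no internal tangency and this cohomology vanishes.

\section{Exit sets}\label{sec2}

In this section we attach a sheaf to each family $\fX$ without internal tangencies, and we check that admissible fields are dense. Coefficients are taken in $\kk=\Z/2\Z$, and $\MS$ denotes the microsupport. Covectors of $\R^N$ are identified with vectors.

\begin{lemma}\label{invariant}
Let $Y$ be a smooth vector field on a manifold, and let $Z$ be a closed subset which contains the backward orbit of each of its points. Then $\langle\xi,Y(m)\rangle\le0$ for every $(m,\xi)\in\MS(\kk_Z)$.
\end{lemma}

\begin{proof}
The covectors which are positive on $Y$ form an open set. It therefore suffices to show that $(\RG_{\{\varphi\ge0\}}\kk_Z)_m=0$ whenever $\varphi(m)=0$ and $Y\varphi(m)>0$. Take coordinates $(s,v)$ centred at $m$ in which $s=\varphi$ and $Y$ is a positive multiple of $\partial_s$, and let $U=\{|s|<\ee,\,|v|<\ee\}$. By decreasing $s$ we obtain deformation retractions of both $Z\cap U$ and $Z\cap U\cap\{s<0\}$ onto $Z\cap U\cap\{s\le-\ee/2\}$. Hence $H^*(U;\kk_Z)\to H^*(U\cap\{\varphi<0\};\kk_Z)$ is an isomorphism for all small $\ee$, as required.
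\end{proof}

\begin{lemma}\label{exit}
If $\fX$ has no internal tangency, there is a closed set $A$ with $\cS_-\subseteq A\subseteq\cS$ such that the sheaf $\sF:=\kk_{D\setminus A}$ satisfies
$$
y\in\cS,\ \ (y,\xi)\in\MS(\sF)\quad\Longrightarrow\quad\xi\in\cC_\fX(y).
$$
\end{lemma}

\begin{proof}
The points which can be reached from $\cS_+$ along finitely many forward orbit arcs form an open set, because $\cS_+$ is open and flows consist of diffeomorphisms. Let $A$ be its complement in $\cS$. It contains $\cS_-$ and does not meet $\cS_+$.

Fix $X\in\fX$. Then $A$ is backward invariant for $X^\top$, while $a_X\le0$ on $A$ and $a_X\ge0$ on $\cS\setminus A$. Write the points of a tubular neighborhood of $\cS$ as $y+r\nu(y)$, and extend $X$ to it as $Y=X^\top(y)+a_X(y)\partial_r$. In this neighborhood consider the closed sets
$$
Z_0:=\{r\ge0,\ y\in A\}\ \subseteq\ Z_1:=\{r\le0\}\cup\{y\in A\}.
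$$
The set $Z_0$ is backward invariant for $Y$. So is $Z_1$, since its complement $\{r>0,\ y\notin A\}$ is forward invariant. Moreover, $Z_1\setminus Z_0$ coincides there with $D\setminus A$, which gives an exact sequence $0\to\sF\to\kk_{Z_1}\to\kk_{Z_0}\to0$. By Lemma~\ref{invariant} and Lemma~\ref{SS}{\em (i)}, every $(y,\xi)\in\MS(\sF)$ with $y\in\cS$ satisfies $\langle\xi,X(y)\rangle\le0$.
\end{proof}

\begin{lemma}\label{degree}
In the setting of Lemma~\ref{exit}, let $h$ be a smooth function with $\nabla h(y)\notin\cC_\fX(y)$ on $\cS$. Then:
\begin{enumerate}
\item[(i)] $\dim H^*(\R^N;\sF)\ge|\deg\nabla h|$;
\item[(ii)] if $h$ has exactly one critical point in $D$, a nondegenerate minimum, then $\cS_-=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a small perturbation, $h$ is a Morse function. By Lemma~\ref{exit}, the only points at which $dh\in\MS(\sF)$ are the critical points of $h$ in the interior of $D$. Near such a point $m$ the sheaf is constant, so $(\RG_{\{h\ge h(m)\}}\sF)_m$ is one-dimensional, in degree equal to the Morse index. By Lemma~\ref{morse}, $\dim H^i(\R^N;\sF)$ is at most the number $n_i$ of critical points of index $i$, and the Euler characteristic of $H^*(\R^N;\sF)$ is $\sum(-1)^in_i=\deg\nabla h$. This proves {\em (i)}.

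In case {\em (ii)} it follows that $H^0(\R^N;\sF)\ne0$. This space consists of the locally constant functions on the connected set $D$ which vanish on $A$. Hence $A$ is empty, and so is $\cS_-$.
\end{proof}

\begin{lemma}\label{dense}
The admissible fields form a $C^1$-open and dense set.
\end{lemma}

\begin{proof}
Openness is clear. Given $X=X^\top+a\nu$, perturb $X^\top$ so that it has finitely many zeros, and $a$ so that it does not vanish at them. Away from these zeros, the equations $a=X^\top a=\dots=(X^\top)^{N-1}a=0$ have codimension $N>\dim\cS$ in the space of jets of $a$. By Thom's transversality theorem, after a further perturbation they have no solution. Then $Z:=\{a=0\}$ meets the orbits of $X^\top$ only at isolated times.

For $p\in Z$ choose coordinates $(t,u)$ centred at $p$, with $X^\top=\partial_t$, and a point $(t_1,0)\notin Z$ with $t_1>0$. Let $\psi(t)$ have compact support, with $\psi'(0)>0$, and $\psi'\ge0$ except very near $t_1$. If $\chi(u)\ge0$ has small support and $\chi(0)>0$, then $X^\top(\chi\psi)$ is nonnegative on $Z$ and positive at $p$. A finite sum $h_0$ of such functions satisfies $X^\top h_0>0$ on $Z$. Extend $h_0$ to a function $h$ with normal derivative $\Lambda a$. For large $\Lambda$ we get $\langle\nabla h,X\rangle=X^\top h_0+\Lambda a^2>0$ on $\cS$.
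\end{proof}

\section{Proofs of the main results}\label{sec3}

We now state the two theorems on which everything rests, and deduce from them the results of the Introduction. Their proofs occupy Sections~\ref{sec4} and~\ref{sec5}.

\begin{theorem}\label{rigid}
Let $\sF$ be a sheaf on $\R^N$ which vanishes outside $D$, is constant with stalk $\kk$ on the interior of $D$, and has $H^*(\R^N;\sF)\ne0$. Let $\cP$ be an exact symplectic map such that
\begin{equation}\label{micro}
(y,\vartheta(x,y))\notin\MS(\sF)\qquad\text{whenever }y\in\cS\text{ and }\rho(x,y)=y .
\end{equation}
Then $\cP$ has at least $N+1$ fixed points, and at least $2^N\dim H^*(\R^N;\sF)$ if they are all nondegenerate.
\end{theorem}

For the second theorem, set $W:=\T^N\times D\subseteq M:=\T^N\times\R^N$. We allow vector fields $X=(X',X''):\partial W\to\R^N\times\R^N$ which depend on $x$ and have a component $X'$ along the torus. The splitting $X=X^\top+a\nu$ and the notion of internal tangency are as before, with $\partial W$ in place of $\cS$.

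\begin{theorem}\label{flexible}
Let $X$ be a smooth vector field along $\partial W$ with an internal tangency. Assume that $Xh>0$ on $\partial W$ for some smooth $h:M\to\R$ which does not depend on $x_N$. Then there is a smooth function $g:W\to\R$ without critical points such that $Xg>0$ on $\partial W$.
\end{theorem}

\begin{corollary}\label{nofix}
Under the assumptions of Theorem~\ref{flexible}, there are arbitrarily small autonomous Hamiltonians whose time-one maps have no fixed points in $\R^N\times D$ and satisfy
\begin{equation}\label{mixed}
\langle\vartheta,X''\rangle-\langle\rho-y,X'\rangle>0\qquad\text{on }\R^N\times\cS .
\end{equation}
\end{corollary}

\begin{proof}
Extend $g$ to a function on $M$ with compact support. The time-one map of the Hamiltonian $\ee g$ is exact symplectic, and, uniformly on $W$,
$$
\vartheta=\ee\nabla_yg+O(\ee^2),\qquad\rho-y=-\ee\nabla_xg+O(\ee^2).
$$
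Both assertions follow for small $\ee>0$, since $|\nabla g|$ and $Xg$ have positive minima on $W$ and $\partial W$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If there is no internal tangency, take $\sF$ from Lemma~\ref{exit}. Then~(\ref{weak}) implies~(\ref{micro}), and we conclude by Lemma~\ref{degree}{\em (i)} and Theorem~\ref{rigid}.

Suppose instead that some path from $\cS_+$ to $\cS_-$ follows $X_1^\top,\dots,X_m^\top$ for times $s_1,\dots,s_m>0$, with $X_j\in\fX$. After adding a short arc at each end, we may assume that $a_{X_1}>0$ along the first arc and $a_{X_m}<0$ along the last one. Choose smooth functions $\beta_j\ge0$ with integrals $s_j$, supported in disjoint subintervals of $]-1,1[$ which are arranged in increasing order. For $|x_1|\le3/2$ put
$$
Y:=\partial_{x_1}+\sum_j\beta_j(x_1)X_j(y).
$$
One orbit of $Y^\top$ runs over our path while $x_1$ goes from $-1$ to $1$, and this is an internal tangency of $Y$. If $\Lambda$ is large, the function $\tilde h:=h(y)+\Lambda\sin x_1$ satisfies $Y\tilde h>0$ for $|x_1|\le3/2$. It does not depend on $x_N$, because $N\ge2$.

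A partition of unity on $\cS$ yields a combination $X_0$ of members of $\fX$, with nonnegative smooth coefficients, such that $X_0\tilde h=\langle\nabla h,X_0\rangle>0$. Let $\chi(x_1)\in[0,1]$ equal $1$ on $[-1,1]$ and be supported in $]-3/2,3/2[$. Then Corollary~\ref{nofix} applies to $X:=\chi Y+(1-\chi)X_0$ and $\tilde h$. At each point $X''$ is a nonnegative combination of members of $\fX$, so~(\ref{mixed}) implies~(\ref{weak}). Thus~(\ref{weak}) does not force fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h$ be given by admissibility. The fields $X$ and $\nabla h$ are joined by a segment of fields without zeros on $\cS$, so they have the same degree. Hence {\em (a)}$\Rightarrow${\em (b)} follows from Theorem~\ref{general} with $\fX=\{X\}$. Clearly {\em (b)}$\Rightarrow${\em (c)}. If {\em (a)} fails, apply Corollary~\ref{nofix} to the field $(0,X(y))$, for which~(\ref{mixed}) is exactly~(\ref{twist}). This proves {\em (c)}$\Rightarrow${\em (a)} and the last assertion.
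\end{proof}

\begin{proof}[Proof of Corollary~\ref{star}]
The field $X(y)=y-c$ has degree $1$ and is admissible, with $h=|y-c|^2$. The domain is star-shaped with respect to $c$ if and only if it is invariant under the backward flow of $X$, that is, if and only if $a_X\ge0$ on $\cS$. In this case there is no internal tangency. Conversely, if there is none, then $a_X\ge0$ by Lemma~\ref{degree}{\em (ii)}. Now use Theorem~\ref{main}.
\end{proof}

The same argument handles the example $X(y)=(y_1+\mu y_2,y_2)$ on the unit circle. One takes $h=y_1^2+(1+\mu^2)y_2^2$, and notes that $a_X=1+\mu y_1y_2$ is nonnegative exactly when $|\mu|\le2$.

\begin{proof}[Proof of Theorem~\ref{cones}]
If the cones contain the inward normals take $\sF=\kk_D$, and if they contain the outward ones take $\sF=\kk_{D\setminus\cS}$. These sheaves have nonzero cohomology in degrees $0$ and $N$, respectively. By Lemma~\ref{SS}{\em (ii)}, condition~(\ref{avoid}) implies~(\ref{micro}), and Theorem~\ref{rigid} applies.

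Otherwise, the open sets $\{y:\nu(y)\notin\cC(y)\}$ and $\{y:-\nu(y)\notin\cC(y)\}$ are both nonempty. They cover the connected set $\cS$, because the cones contain no line, so they have a common point $y_0$. Consider the sets
$$
\cC^*(y):=\{v\in\R^N:\langle\xi,v\rangle<0\ \text{ for all }\xi\in\cC(y)\setminus\{0\}\}.
$$
They are nonempty and convex, their graph is open in $\cS\times\R^N$, and $\cC^*(y)$ is dense in the polar cone of $\cC(y)$. Separating $\pm\nu(y_0)$ from $\cC(y_0)$, we see that $\cC^*(y_0)$ has elements on both sides of the tangent hyperplane at $y_0$. Being open and convex, it contains a tangent vector $v\neq0$.

By a partition of unity there is a smooth field with $X(y)\in\cC^*(y)$ for all $y$, and
$$
X(y)=v-\Lambda\langle y-y_0,v\rangle\,\nu(y)\qquad\text{near }y_0 .
$$
Here $\Lambda$ is taken so large that $X^\top a_X(y_0)=\langle d\nu(v),v\rangle-\Lambda|v|^2<0$. As $a_X(y_0)=0$, the field has an internal tangency. Both this property and the inclusion $X(y)\in\cC^*(y)$ survive $C^1$-small perturbations, so by Lemma~\ref{dense} we may assume that $X$ is admissible. Corollary~\ref{nofix} gives a map without fixed points which satisfies~(\ref{twist}), and hence~(\ref{avoid}).
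\end{proof}

\section{Fixed points without a Hamiltonian}\label{sec4}

This section contains the proof of Theorem~\ref{rigid}. We may assume that $\cP$ has finitely many fixed points.

\medbreak

{\em First Step: Moving the sheaf away from the boundary.}

\medbreak

Let $\kappa_\ee$ be the flow of a compactly supported field which equals $-\nu$ on $\cS$, and let $\sF_\ee:=(\kappa_\ee)_*\sF$. For small $\ee>0$, condition~(\ref{micro}) holds with $\sF_\ee$ and $\kappa_\ee(\cS)$ in place of $\sF$ and $\cS$. Indeed, since $\MS(\sF)$ is closed, a sequence of violations with $\ee\to0$ would accumulate at a violation of~(\ref{micro}).

We rename $\sF_\ee$ as $\sF$. Its cohomology has not changed, and its support is now in the interior of $D$. As a constant sheaf has only zero covectors in its microsupport, we have
\begin{equation}\label{key}
\rho(x,y)=y,\ \ (y,\vartheta(x,y))\in\MS(\sF)\quad\Longrightarrow\quad\cP(x,y)=(x,y),\ \ \sF\cong\kk\text{ near }y .
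\end{equation}

\medbreak

{\em Second Step: A closed exact Lagrangian.}

\medbreak

Choose a smooth function $\ell$ on $D$ which is positive in the interior and vanishes on $\cS$ with nonzero gradient. The double of $D$,
$$
\widehat D:=\{b=(y,s)\in D\times\R:s^2=\ell(y)\},
$$
is a closed connected manifold. We identify its upper half $\{s>0\}$ with the interior of $D$, and regard $\sF$ as a sheaf on $\widehat D$ supported there. Put $Q:=\T^N\times\widehat D$, and define $j:Q\to T^*Q$ by
$$
j(x,b):=\text{the covector }\ (\rho-y)\cdot dx-\vartheta\cdot dy\ \text{ at the point }(x+\vartheta,\,b).
$$
Here $b=(y,s)$, the maps $\vartheta$ and $\rho$ are evaluated at $(x,y)$, and the $dy_i$ are viewed as $1$-forms on $\widehat D$.

From $j(x,b)$ one reads off $b$ and $\cP(x,y)$, the latter modulo the periods. For each $y$, the map $x\mapsto\cP(x,y)$ induces an injective immersion of $\T^N$ into $\T^N\times\R^N$. Therefore $j$ is an embedding. It pulls the Liouville form back to
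$$
(\rho-y)\cdot d(x+\vartheta)-\vartheta\cdot dy=df,\qquad f:=w-\langle y,\vartheta\rangle .
$$
Thus $L:=j(Q)$ is a closed connected exact Lagrangian submanifold of $T^*Q$. Let $\sK$ be the complex on $Q\times\R$ given by Theorem~\ref{guillermou}, let $\widetilde\sF$ be the inverse image of $\sF$ under the projection $Q\times\R\to\widehat D$, and set
$$
\sG:=\sK\otimes\widetilde\sF .
$$

We write $t$ for the last coordinate of $Q\times\R$ and $\tau$ for the dual one. Nonzero covectors of $\MS(\sK)$ have $\tau>0$, whereas those of $\MS(\widetilde\sF)$ have the form $\xi\cdot dy$ with $(y,\xi)\in\MS(\sF)$. By Lemma~\ref{SS}{\em (iii)-(iv)},
\begin{equation}\label{sum}
\MS(\sG)\subseteq\MS(\sK)+\MS(\widetilde\sF)\subseteq\{\tau\ge0\}.
\end{equation}
Let $\Sigma$ be the set of points at which $dt\in\MS(\sG)$. At such a point, (\ref{sum}) gives
$$
dt=\big[(\rho-y)\cdot dx-\vartheta\cdot dy+dt\big]+\xi\cdot dy
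$$
for some $(x,y)$ and some $(y,\xi)\in\MS(\sF)$. So $\rho=y$ and $\vartheta=\xi$. By~(\ref{key}), every point of $\Sigma$ has the form $(x,y,-f(x,y))$, where $(x,y)$ is a fixed point of $\cP$, and $\sG\cong\sK$ near it. In particular $\Sigma$ is finite, and it remains to bound its size from below.

\medbreak

{\em Third Step: Counting.}

\medbreak

Set $E_c:=H^*(\{t<c\};\sG)$, which is a module over $H^*(\T^N;\kk)$. It vanishes for $c\ll0$. For any $c$, the function $\log(c-t)$ is proper on $\{t<c\}$, and by~(\ref{sum}) its differential avoids $\MS(\sG)$. Hence $E_c\cong H^*(\{c-1<t<c\};\sG)$, by Lemma~\ref{morse}{\em (i)}. If $c\gg0$, then $\sG\cong\widetilde\sF$ on this set, and the K\"unneth formula gives
\begin{equation}\label{total}
E_c\cong H^*(\T^N;\kk)\otimes H^*(\R^N;\sF),\qquad c\gg0 .
\end{equation}

Suppose that $t$ takes $k$ values on $\Sigma$. Choose $c_0<\dots<c_k$ outside $t(\Sigma)$, with exactly one of these values between any two consecutive ones. Then $E_{c_0}=0$, and $E_{c_k}$ is given by~(\ref{total}). By Lemma~\ref{morse}{\em (ii)}, every class in $H^1(\T^N;\kk)$ annihilates the kernel of $E_{c_i}\to E_{c_{i-1}}$. By induction, every product of $k$ such classes annihilates $E_{c_k}$. On the other hand, the product of the $N$ standard generators acts nontrivially on~(\ref{total}). Hence $k\ge N+1$.

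Assume now that the fixed points are nondegenerate. At each of them the differential of $(\rho-y,\vartheta)$ is invertible, i.e., $L$ is transverse to the zero section. By Theorem~\ref{guillermou}{\em (iii)}, the complex $(\RG_{\{t\ge t(m)\}}\sG)_m$ has one-dimensional cohomology for each $m\in\Sigma$. The exact sequences of Lemma~\ref{morse}{\em (ii)} then yield
$$
\#\Sigma\ge\dim E_{c_k}=2^N\dim H^*(\R^N;\sF).
$$
This proves Theorem~\ref{rigid}.\qed

\section{Removing critical points through a tangency}\label{sec5}

Here we prove Theorem~\ref{flexible}. Let $r:M\to\R$ be the signed distance from $y$ to $\cS$, so that $W=\{r\le0\}$. Near $\partial W$ we use the collar coordinates $(q,r)\in\partial W\times\R$, in which $X=X^\top+a\,\partial_r$.

\medbreak

{\em First Step: A box around the tangency.}

\medbreak

Since $Xh>0$, there is $\ee>0$ such that $X^\top h>0$ wherever $|a|\le\ee$. If $\ee$ is small, the internal tangency provides an orbit arc of $X^\top$ along which $a$ goes from $\ee$ to $-\ee$ without leaving $[-\ee,\ee]$. The function $h$ increases strictly along this arc, which is therefore embedded. Around it choose coordinates $(t,u)$ on $\partial W$ such that $X^\top=\partial_t$ and the arc is $\{|t|\le T,\ u=0\}$. For suitable $T'\in\,]0,T[$ and small $\delta>0$, the box $R:=\{|t|\le T,\ |u|\le\delta,\ |r|\le\delta\}$ satisfies $\partial_th>0$ on $R$, and
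\begin{equation}\label{signs}
a>0\ \text{ for }t\le-T',\qquad a<0\ \text{ for }t\ge T'\qquad\text{on }R\cap\partial W .
\end{equation}
We may also assume that the collar contains $\{|r|\le2\delta\}$, that $dh\ne0$ on this set, and that $M_0:=\{r<-\delta\}$ is connected.

Take a cutoff function $\chi\in[0,1]$, equal to $1$ near $R$ and supported where $\partial_th>0$, and put
$$
V:=\chi\,\partial_t+(1-\chi)(\nabla h+\partial_{x_N}).
$$
Because $h$ does not depend on $x_N$, this field has no zeros on $M$. It satisfies $Vh\ge0$ everywhere and $Vh>0$ on $\{|r|\le2\delta\}$.

\medbreak

{\em Second Step: Replacing the critical points by jumps.}

\medbreak

By a {\em slit} we mean a smoothly embedded closed disc of dimension $2N-1$ in $M_0$ which is transverse to $V$.

\begin{lemma}\label{slits}
There are a finite union $\Delta$ of disjoint slits and a smooth function $g_0$ on $M\setminus\Delta$ such that $g_0=h$ outside $M_0$ and $Vg_0>0$ on $\{r\le2\delta\}\setminus\Delta$.
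\end{lemma}

\begin{proof}
Let $\B$ be the closed unit ball of $\R^{2N-1}$. Choose finitely many flow boxes $\B\times[0,3]\subseteq M_0$, with coordinates $(v,s)$ in which $V$ is a positive multiple of $\partial_s$, whose cores $\frac12\B\times[1,2]$ cover the compact set $\{r\le-2\delta\}$. We treat the boxes one after another.

In a given box, each segment $\{v\}\times[2,3]$ meets the slits already chosen in finitely many points, by transversality. Hence there are finitely many closed balls $\B_i\subseteq\B$, whose interiors cover $\frac12\B$, and open intervals $J_i\subseteq\,]2,3[$, such that each $\B_i\times J_i$ misses those slits. Pick distinct numbers $s_i\in J_i$, and add the slits $\B_i\times\{s_i\}$.

Let $\chi_i\ge0$ be supported in the interior of $\B_i$, with $\sum\chi_i>0$ on $\frac12\B$. Let $\psi$ be nondecreasing and zero near $0$, with $\psi'>0$ on $[1,2]$. Define $f_i:=\chi_i(v)\psi(s)$ on the part of the box where $s<s_i$, and $f_i:=0$ elsewhere in $M$. Away from its slit, $f_i$ is smooth and $Vf_i\ge0$. Moreover, $\sum_iVf_i>0$ on the core. It suffices to let $g_0$ be $h$ plus the sum of all these functions, over all the boxes.
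\end{proof}

{\em Third Step: A single flow box containing the slits and the tangency.}

\begin{lemma}\label{channel}
There are a connected hypersurface $\Pi\subseteq M$ without boundary and an embedding of $[-T,T]\times\Pi$ into $\{r\le\delta\}$, which is the inclusion on $\{0\}\times\Pi$, such that:
\begin{enumerate}
\item[(i)] $\partial_t$ is sent to a positive multiple of $V$;
\item[(ii)] the image meets $\partial W$ only inside $R$, and near this intersection $\Pi$ is given by $t=0$ and the product coordinates agree with $(t,u,r)$;
\item[(iii)] $\Pi$ contains the centre $p_0$ of $R$, and some component $\Pi^-$ of $\Pi\cap\{r<0\}$ contains $\Delta$ and has $p_0$ in its closure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_1,\dots,\Delta_k$ be the slits, and enlarge them to disjoint open transverse discs. Prolong the segment $\sigma:=\{t=0,\ u=0,\ -\delta\le r\le0\}$, at first along the $r$-axis, by an arc in $M_0$ which ends on $\partial\Delta_1$. Also join $\partial\Delta_i$ to $\partial\Delta_{i+1}$ by an arc in $M_0$, for each $i<k$. Disjoint embedded discs do not disconnect $M_0$, so the arcs can be chosen to meet $\Delta$ only at their endpoints. We take these endpoints distinct, and let the arcs run inside the enlarged discs near them. Since $\dim M\ge4$, general position makes the arcs embedded, mutually disjoint and nowhere tangent to $V$. Let $\Gamma$ be the union of $\sigma$, the arcs and the slits. It is compact, and $\Gamma\setminus\{p_0\}$ is a connected subset of $\{r<0\}$.

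Near each point of $\Gamma$ there is a smooth function which vanishes on $\Gamma$ and has positive derivative along $V$. Near $\sigma$ we use $t$. A partition of unity gives a function $\eta$ with the same two properties on a neighborhood of $\Gamma$, and with $\eta=t$ near $\sigma$. Then $\{\eta=0\}$ is a hypersurface transverse to $V$ which contains $\Gamma$.

Choose a smooth function $\beta(r)\in[\beta_0,1]$, equal to a small constant $\beta_0>0$ for $r\le-\delta/2$ and to $1$ for $r\ge-\delta/4$. Let $\Phi_t$ be the flow of $\beta V$. For $|t|\le T$ and $(0,u,r)\in R$ we have
\begin{equation}\label{flow}
\Phi_t(0,u,r)=(\beta(r)t,u,r).
\end{equation}
If $\beta_0$ is small, the points of $\Gamma\cap\{r\le-\delta/2\}$ remain in $\{r\le-\delta/2\}$ for $|t|\le T$. They simply follow $V$ for the short time $\beta_0t$, so $(t,p)\mapsto\Phi_t(p)$ is injective on them, by transversality. On the rest of $\Gamma$ this map is given by~(\ref{flow}). Thus it is injective on the compact set $[-T,T]\times\Gamma$, near which it is a local diffeomorphism from $\R\times\{\eta=0\}$ to $M$. It therefore embeds $[-T,T]\times\Pi$ for every sufficiently small connected open neighborhood $\Pi$ of $\Gamma$ in $\{\eta=0\}$. Properties {\em (i)} and {\em (iii)} hold by construction. For small $\Pi$, property {\em (ii)} and the inclusion in $\{r\le\delta\}$ follow from~(\ref{flow}).
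\end{proof}

{\em Fourth Step: Sliding the slits out of the domain.}

\medbreak

On $\Pi$ consider the field $Z_0:=-\zeta\,\partial_r$, where $\zeta\ge0$ is supported near $p_0$ and $\zeta(p_0)>0$. Its time-one map sends $\Pi\cap\{r>0\}$ onto an open set containing $p_0$, and hence containing a nonempty open set $U\subseteq\Pi^-$. The slits are disjoint embedded closed balls of full dimension in the connected manifold $\Pi^-$, whose dimension is at least $3$. By shrinking them and then moving their centres, we find a compactly supported diffeomorphism $\Psi$ of $\Pi^-$ with $\Delta\subseteq\Psi(U)$. Extend $\Psi$ by the identity to $\Pi$, and let $\psi_s$ be the flow of $Z:=\Psi_*Z_0$. Then $Z$ has compact support,
\begin{equation}\label{Z}
Z=-\zeta\,\partial_r\ \text{ on }\Pi\cap\partial W,\qquad\text{and}\qquad\psi_1^{-1}(\Delta)\subseteq\{r>0\}.
\end{equation}

Take a smooth function $s:[-T,T]\to[0,1]$ which vanishes near $\pm T$, equals $1$ on $[-T',T']$, and has $s'\ge0$ for $t<0$ and $s'\le0$ for $t>0$. In the box of Lemma~\ref{channel} define
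$$
e(t,p):=(t,\psi_{s(t)}(p)),
$$
and extend $e$ by the identity to a diffeomorphism of $M$. By~(\ref{Z}), $e^{-1}(\Delta)$ does not meet $W$. Also $e(W)\subseteq\{r\le\delta\}$. Lemma~\ref{slits} shows that $g_1:=g_0\circ e$ is smooth on $W$ and has no critical points there.

We claim that at each point of $\partial W$ there is a number $\lambda>0$ with
\begin{equation}\label{lambda}
X^\top g_1+\lambda\,a\,\partial_rg_1>0 .
\end{equation}
Outside the box, $g_1=h$ near the point, and $\lambda=1$ works. Inside the box, the differential of $e$ sends $\partial_t-s'(t)Z$ to $\partial_t$, and $\partial_tg_0>0$ by Lemma~\ref{channel}{\em (i)}. So, by~(\ref{Z}) and Lemma~\ref{channel}{\em (ii)},
$$
X^\top g_1+s'(t)\,\zeta\,\partial_rg_1>0
$$
at our boundary point. If $X^\top g_1>0$, any small $\lambda$ will do. Otherwise $s'(t)\,\partial_rg_1>0$. In this case $|t|>T'$, and by~(\ref{signs}) the numbers $a$ and $s'(t)$ have the same sign. (This is where the tangency must be internal.) Hence $a\,\partial_rg_1>0$, and any large $\lambda$ will do. The claim follows.

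Inequality~(\ref{lambda}) is strict and affine in $\lambda$, so a partition of unity gives a smooth function $\lambda>0$ on $\partial W$ which satisfies it everywhere. Let $e_1$ be a diffeomorphism of $W$ equal to $(q,r)\mapsto(q,\lambda(q)r)$ near $\partial W$; for instance, the time-one map of the field $r\log\lambda(q)\,\partial_r$, cut off inside the collar. The function $g:=g_1\circ e_1$ has no critical points, and on $\partial W$ its derivative $Xg$ is the left side of~(\ref{lambda}). This proves Theorem~\ref{flexible}.\qed

\section{Appendix: Some facts from microlocal sheaf theory}

We gather here the known results used in Sections~\ref{sec2}--\ref{sec4}. The general reference is the book of Kashiwara and Schapira~\cite{KasSch}.

\subsection{Microsupports and Morse theory}

By a {\em complex} on a manifold we mean an object of the bounded derived category of sheaves of $\kk$-vector spaces. If $Z$ is locally closed, $\kk_Z$ denotes the constant sheaf on $Z$, extended by zero. Given a complex $\sG$ and a smooth function $\varphi$, the stalk $(\RG_{\{\varphi\ge\varphi(m)\}}\sG)_m$ vanishes exactly when the restrictions
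$$
H^*(U;\sG)\to H^*(U\cap\{\varphi<\varphi(m)\};\sG)
$$
become an isomorphism in the limit over the neighborhoods $U$ of $m$. The {\em microsupport} $\MS(\sG)$ is the closure of the set of covectors $d\varphi(m)$ for which this stalk is nonzero. It is a closed conic subset of the cotangent bundle, and it meets the zero section along the support of $\sG$.

\begin{lemma}[{\cite[Propositions 5.1.3, 5.3.3, 5.4.5 and 5.4.14]{KasSch}}]\label{SS}
The following hold.
\begin{enumerate}
\item[(i)] In a short exact sequence of sheaves, the microsupport of each term is contained in the union of the other two.
\item[(ii)] A constant sheaf has no nonzero covectors in its microsupport. Over $y\in\cS$, the set $\MS(\kk_D)$ is the inward normal ray and $\MS(\kk_{D\setminus\cS})$ is the outward one.
\item[(iii)] The microsupport of the inverse image of a complex under a submersion is the pull-back of its microsupport.
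\item[(iv)] If $\MS(\sG_1)\cap(-\MS(\sG_2))$ lies in the zero section, then $\MS(\sG_1\otimes\sG_2)\subseteq\MS(\sG_1)+\MS(\sG_2)$.
\end{enumerate}
\end{lemma}

A cohomology class of degree $i$ of the manifold is a morphism $\kk\to\kk[i]$. By tensor product it acts on every complex, and hence on its cohomology, compatibly with morphisms and restrictions. Part {\em (i)} below is the microlocal Morse lemma~\cite[Corollary 5.4.19]{KasSch}. Part {\em (ii)} underlies the Morse inequalities of~\cite[Proposition 5.4.20]{KasSch}; we include its short proof.

\begin{lemma}\label{morse}
Let $\varphi$ be smooth and proper on the support of $\sG$. Set $\Sigma:=\{m:d\varphi(m)\in\MS(\sG)\}$ and $E_c:=H^*(\{\varphi<c\};\sG)$, and let $a<b\le+\infty$.
\begin{enumerate}
\item[(i)] If $\varphi(\Sigma)$ misses $[a,b[$, the restriction $E_b\to E_a$ is an isomorphism.
\item[(ii)] If $\Sigma$ is finite and $\varphi(\Sigma)\cap[a,b[\,=\{c\}$, there is a long exact sequence
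$$
\dots\to\bigoplus_{m\in\Sigma,\ \varphi(m)=c}H^i\big((\RG_{\{\varphi\ge c\}}\sG)_m\big)\to E_b^i\to E_a^i\to\dots
$$
Moreover, classes of positive degree annihilate the kernel of $E_b\to E_a$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (ii)]
Put $\sG':=\RG_{\{\varphi\ge c\}}\sG$. For $b'\in\,]c,b]$ there is a long exact sequence with terms $H^*(\{\varphi<b'\};\sG')$, $E_{b'}$ and $E_c\cong E_a$. By {\em (i)} and the five lemma, the first term does not depend on $b'$. Letting $b'\downarrow c$ and using properness, we identify it, as a module, with the cohomology of the restriction of $\sG'$ to $\{\varphi=c\}$. This restriction is supported in the finite set $\Sigma$, by the definition of the microsupport. So its cohomology is the sum of its stalks. A class of positive degree acts on it by zero, since such a class vanishes on a finite set.
\end{proof}

\subsection{Quantization of exact Lagrangians}

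The next theorem is due to Guillermou~\cite{Gui1,Gui2}; see also~\cite[Section 3.3]{Ike}. It does not require $L$ to be Hamiltonian isotopic to the zero section.

\begin{theorem}\label{guillermou}
Let $Q$ be a closed connected manifold, and let $L\subseteq T^*Q$ be a closed connected embedded Lagrangian submanifold on which the Liouville form equals $df$. There is a complex $\sK$ on $Q\times\R$ such that:
\begin{enumerate}
\item[(i)] outside the zero section, $\MS(\sK)$ equals
$$
\widehat L:=\{(q,-f(q,p);\,\tau p,\tau):(q,p)\in L,\ \tau>0\};
$$
\item[(ii)] for large $t_0$, $\sK$ vanishes on $\{t<-t_0\}$ and is isomorphic to the constant sheaf $\kk$ on $\{t>t_0\}$;
\item[(iii)] $\sK$ is simple along $\widehat L$, in the sense of~\cite[Definition 7.5.4]{KasSch}. In particular, if $L$ meets the zero section transversally at $(q,0)$ and $m=(q,-f(q,0))$, then $(\RG_{\{t\ge t(m)\}}\sK)_m$ has one-dimensional cohomology.
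\end{enumerate}
\end{theorem}

The last assertion is the definition of simplicity applied to the function $t$. Indeed, at such a point the graph of $dt$ is transverse to $\widehat L$.

\end{document}
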